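# Satisfiability for Independence-Friendly Modal Logic is 2NEXP-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Independence-friendly modal logic (IFML) extends basic modal logic by diamonds whose witness must be chosen without knowledge of some earlier moves. Sevenster showed in 2010 that its satisfiability problem is solvable in nondeterministic doubly exponential time. We prove the matching lower bound. It holds for a single accessibility relation and for formulas in which every slashed diamond depends on at most three boxes.

We also classify the problem by modal depth. It is NP-complete for constant depth, NEXP-complete for logarithmic depth and 2NEXP-complete in general. The doubly exponential bound on the size of models is optimal as well.

**Keywords:** independence-friendly logic, modal logic, satisfiability, computational complexity, tilings

## 1 Introduction

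### 1.1 What does a slash add?

Think of a railway network and consider the sentence

> "Wherever the first train takes you, you can go on to a town with a hotel."

In modal logic it reads $\Box\Diamond\,\mathrm{hotel}$. Travellers who take different trains and want to meet again need a stronger statement:

> "There is a town with a hotel to which you can go on, wherever the first train takes you."

Basic modal logic cannot say this, because it cannot tell whether two paths end in the same state. IFML says it by

$$\Box_x\,\Diamond_{y/x}\,\mathrm{hotel},$$

where the slash demands that the choice of $y$ is independent of $x$. A slash can thus force paths to merge. We will see that repeated merging forces very large models.

### 1.2 Earlier work

Slashed quantifiers were introduced by Hintikka and Sandu [HS89]. Modal versions were studied by Bradfield and Fröschle [BF02] in connection with concurrency, and by Tulenheimo [Tul03] over Kripke structures. We deal with the second line of work; see [TS07, Tul12] for overviews.

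Hyttinen and Tulenheimo [HT05] proved decidability for formulas of perfect recall. Sevenster [Sev10] then showed that satisfiability for IFML is in 2NEXP, and that it becomes undecidable if identity is added. From below, IFML inherits PSPACE-hardness from basic modal logic [Lad77]. To our knowledge the exact complexity has remained open.

For the closely related modal dependence logic of Väänänen [Vää08] the answer is known: satisfiability is NEXP-complete [Sev09].

### 1.3 Results

Our main result is that satisfiability for IFML is 2NEXP-complete (Theorem 5.1). We also obtain formulas of modal depth $O(n)$ all of whose models have at least $2^{2^n}$ states (Theorem 5.2).

The proof forces a counter and squares its length $n$ times by ordering pairs lexicographically. This device is familiar from lower bounds for existential rules, see e.g. [CGP12]. There, a rule can inspect both components of a pair while creating it. A modal formula cannot look back at states it has left. Nor can it distinguish cases beforehand, since different occurrences of a diamond have unrelated choice functions.

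Our new tool for this is a *probe*, a side path on which the same occurrence of a diamond is evaluated a second time. The probe determines the label of the chosen state. Independence then guarantees that this very state is also chosen on the main path.

## 2 Preliminaries

We write $[N]=\{0,\dots,N-1\}$. The classes NEXP and 2NEXP consist of the problems solvable nondeterministically in time $2^{n^{O(1)}}$ and $2^{2^{n^{O(1)}}}$, respectively. Hardness refers to polynomial-time many-one reductions.

### 2.1 Independence-friendly modal logic

It is convenient to list the variables on which a diamond may depend instead of the slashed ones.

**Definition 2.1 (Syntax).** The formulas of IFML are built by the rules

$$\varphi ::= p \mid \neg p \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \Box_z\varphi \mid \Diamond_z^{D}\varphi .$$

Every modal operator binds a variable $z$, and no variable is bound twice on a branch. The set $D$ consists of variables bound above the diamond.

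A diamond is *ordinary* if $D$ contains all variables bound by boxes above it, and *slashed* otherwise. We write ordinary diamonds as $\Diamond$, omit unused variables, and tacitly rename bound variables apart.

**Definition 2.2 (Semantics).** Let $K=(W,R,\pi)$ be a Kripke structure and $w_0\in W$. A *position* $(\psi,s)$ consists of an occurrence $\psi$ of a subformula of $\varphi$ and an assignment $s$ of states to the variables bound above it. Its *current state* is the value of the innermost variable, or $w_0$ if there is none.

A *strategy* $\sigma$ provides a function $f\colon W^D\to W$ for every occurrence of a diamond $\Diamond^D_z$. It also selects a disjunct in every position of a disjunction. The position $(\varphi,\emptyset)$ is *reachable*, and from a reachable position one reaches

- both conjuncts of a conjunction,
- the selected disjunct of a disjunction,
- $(\chi,s(v/z))$ for every successor $v$ of the current state, if the formula is $\Box_z\chi$,
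- $(\chi,s(f(s{\restriction}D)/z))$, if the formula is $\Diamond_z^D\chi$.

A position is *lost* if its formula is a literal that is false in the current state, or a diamond for which $f(s{\restriction}D)$ is not a successor of the current state. The strategy is *winning* if no reachable position is lost. We write $K,w_0\models\varphi$ if there is a winning strategy.

**Remark 2.3.** There are two conventions for reading a slash set $X$. If a player's own earlier moves are hidden by default, then $D$ consists of the box variables above the diamond that are not in $X$. If they are visible unless slashed, then $D$ consists of all variables above it that are not in $X$.

Our upper bound allows arbitrary sets $D$, and our lower bound uses only sets of box variables. Hence both hold under either convention. Slashes on boxes do not affect truth and are left out.

We study the following problem.

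> **Problem:** IFML-SAT
> **Input:** An IFML formula $\varphi$.
> **Question:** Are there $K$ and $w_0$ with $K,w_0\models\varphi$?

A subformula is *plain* if all its diamonds are ordinary. For plain $\alpha$ we write $\alpha\to\chi$ for $\bar\alpha\vee\chi$, where $\bar\alpha$ is the negation normal form of $\neg\alpha$. Plain subformulas behave as in basic modal logic.

**Lemma 2.4.** *Let $\psi$ be a plain occurrence in $\varphi$.*

*a) If $\sigma$ is winning and $(\psi,s)$ is reachable, then $\psi$ is true in the current state under the usual Kripke semantics. In particular, if $(\psi\vee\chi,s)$ is reachable and $\psi$ is false in the current state, then $(\chi,s)$ is reachable.*

*b) Let $\sigma$ be given outside $\psi$, and let $\psi$ be true in the current state of every reachable position $(\psi,s)$. Then $\sigma$ can be defined inside $\psi$ so that no reachable position there is lost.*

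*Proof.* Part a) is an induction on $\psi$. For b), always select a true disjunct and a witness for the current state. This is allowed for an ordinary diamond, because in a reachable position the values of the box variables determine all other values, and hence the current state. ∎

### 2.2 Tilings

A *domino system* $(\Delta,H,V)$ consists of a finite set $\Delta$ and relations $H,V\subseteq\Delta^2$. It *tiles the $N$-torus with initial word* $w_0\dots w_{k-1}$ if there is a map $\tau\colon[N]^2\to\Delta$ with $\tau(i,0)=w_i$ for $i<k$ and

$$(\tau(i,j),\tau(i+1,j))\in H,\qquad(\tau(i,j),\tau(i,j+1))\in V$$

for all $i,j$, where addition is modulo $N$.

We use the following consequence of [BGG97, Theorem 6.1.2]. The normal form for Turing machines required there costs only polynomial time.

**Theorem 2.5.** *Let $L$ be accepted by a nondeterministic Turing machine in time $T(|x|)\ge|x|$. Then there are a domino system, a polynomial $p$ and a polynomial-time computable map $x\mapsto w(x)$ with $|w(x)|=|x|$ such that, for all nonempty $x$ and all $N\ge p(T(|x|))$, we have $x\in L$ iff the system tiles the $N$-torus with initial word $w(x)$.*

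## 3 The upper bound

The doubly exponential upper bound is due to Sevenster [Sev10]. We include a proof since we need its dependence on the modal depth.

**Proposition 3.1.** *A satisfiable formula of length $m\ge2$ and modal depth $d$ has a model with at most $m^{2^d}$ states. Satisfiability can be decided nondeterministically in time $m^{O(2^d)}$.*

*Proof.* Let $\sigma$ be winning for $\varphi$ in $K,w_0$. The *level* of a variable is the number of modal operators from the root down to and including its binder.

Put $W_0=\{w_0\}$. For $1\le j\le d$, let $W_j$ contain all values of the choice functions of diamonds of level $j$, where an argument of level $i$ ranges over $W_i$. With $\Pi_j=\prod_{i\le j}\max(1,|W_i|)$ we have $|W_j|\le m\Pi_{j-1}$. Hence $\Pi_j\le m\Pi_{j-1}^2$, which gives $\Pi_d\le m^{2^d-1}$.

Let $K'$ have the states $(j,v)$ with $v\in W_j$. The state $(j,v)$ carries the propositions of $v$, and it has an edge to $(j+1,v')$ iff $(v,v')\in R$. There are at most $(d+1)\Pi_d\le m^{2^d}$ states.

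Apply $\sigma$ to the second components. By construction the values of the diamonds lie in the correct layers. Every reachable position in $K'$ projects to a reachable position in $K$, and so it is not lost. Thus $K',(0,w_0)\models\varphi$.

The algorithm guesses such a layered structure and a strategy on the assignments that respect the layers. It then inspects the at most $m\Pi_d$ positions. ∎

## 4 The lower bound

### 4.1 Counters and constraint systems

Let $\Lambda=\{\mathsf{eq},\mathsf{inc},\mathsf{rst}\}$. For $N\ge2$ and $u,v\in[N]$ define the *label*

$$\lambda_N(u,v)=\begin{cases}\mathsf{eq}&\text{if }v=u,\\ \mathsf{inc}&\text{if }v=u+1,\\ \mathsf{rst}&\text{if }u=N-1\text{ and }v=0,\\ \bot&\text{otherwise.}\end{cases}$$

We identify $(u_1,u_2)\in[N]^2$ with $u_1N+u_2\in[N^2]$. Define a product of labels by

$$\mathsf{eq}\cdot\mathsf{eq}=\mathsf{eq},\qquad \mathsf{eq}\cdot\mathsf{inc}=\mathsf{inc}\cdot\mathsf{rst}=\mathsf{inc},\qquad \mathsf{rst}\cdot\mathsf{rst}=\mathsf{rst},$$

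and let all other products be $\bot$. The rule for incrementing a two-digit number says that

$$\lambda_{N^2}(u,v)=\lambda_N(u_1,v_1)\cdot\lambda_N(u_2,v_2).\tag{1}$$

Put $N_t=2^{2^t}$, $\lambda_t=\lambda_{N_t}$ and $V_t=[N_t]^2=[N_{t+1}]$. The *type* of a pair $(u,v)\in V_t^2$ is

$$\big(\lambda_t(u_1,v_1),\ \lambda_t(u_2,v_2)\big).$$

The pair is a *link* if its type does not contain $\bot$. We denote by $G_t$ the graph with vertex set $V_t$ and these typed links. Note that $(u,u)$ is always a link.

**Definition 4.1.** A *constraint system* $C$ consists of a nonempty finite set $T$ of tiles and relations $C_{\lambda\mu}\subseteq T^2$ for $\lambda,\mu\in\Lambda$. A *solution of order $n$* is a map $\tau\colon V_n\to T$ such that $(\tau(u),\tau(v))\in C_{\lambda\mu}$ for every link $(u,v)$ of $G_n$ of type $(\lambda,\mu)$. The *rows* of $\tau$ are the maps $\tau(u_1,\cdot)$ for $u_1\in[N_n]$.

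**Lemma 4.2.** *From a domino system and a word $w$ of length $k\ge1$ one can compute in polynomial time a constraint system with the following property. If $N_n>k$, then it has a solution of order $n$ iff the domino system tiles the $N_n$-torus with initial word $w$.*

*Proof.* The tiles are the pairs $(\delta,i)\in\Delta\times\{0,\dots,k\}$ such that $\delta=w_i$ whenever $i<k$. The relations are as follows.

- $C_{\mathsf{inc},\mathsf{eq}}$ and $C_{\mathsf{rst},\mathsf{eq}}$ relate $(\delta,i)$ to $(\delta',i')$ iff $(\delta,\delta')\in H$ and, in case $i<k$, also $i'=i+1$.
- $C_{\mathsf{eq},\mathsf{inc}}$ and $C_{\mathsf{eq},\mathsf{rst}}$ relate them iff $(\delta,\delta')\in V$.
- $C_{\mathsf{rst},\mathsf{rst}}=T\times\{(w_0,0)\}$.
- All other relations are $T^2$.

In a solution the cell $(0,0)$ has index 0. Hence $(i,0)$ has index $i$ for all $i<k$, and the first components form the required tiling. Conversely, a tiling becomes a solution if we give index $i$ to the cell $(i,0)$ for $i<k$ and index $k$ to all other cells. ∎

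The rest of this section proves the following statement.

**Proposition 4.3.** *From $n\ge1$ and a constraint system $C$ one can compute, in time polynomial in $n$ and the size of $C$, a formula $\varphi_{n,C}$ with these properties.*

*a) Its modal depth is at most $8n+11$, and each slashed diamond depends on at most three variables, all bound by boxes.*

*b) If $K,w_0\models\varphi_{n,C}$, then $C$ has a solution of order $n$ with at most $|W|$ distinct rows.*

*c) If $C$ has a solution of order $n$, then $\varphi_{n,C}$ is satisfiable.*

### 4.2 The formula

We use the propositions $r$, $o$, $k_1$, $k_2$, $p_\lambda$ for $\lambda\in\Lambda$, $q_\theta$ for $\theta\in T$, and finitely many names. A state is *regular* if it satisfies $r\wedge o$. We abbreviate

$$\begin{aligned}
\boxdot\psi&:=\Box(\neg r\vee\psi), &\qquad [z]\psi&:=\Box_z(\neg o\vee\psi),\\
\langle z\mid D\rangle\psi&:=\Diamond_z^D(r\wedge o\wedge\psi), &\qquad \mathrm{type}_{\lambda\mu}&:=\Diamond(k_1\wedge p_\lambda)\wedge\Diamond(k_2\wedge p_\mu).
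\end{aligned}$$

So the type of a link is recorded in two of its successors, which we call *keys*.

**Definition 4.4.** A *copy of $G_t$ from $\rho$ to $\rho'$* consists of regular states $A(u)$ and $B(u)$ for $u\in V_t$ and $L(u,v)$ for the links $(u,v)$. We require that $\rho'$ is regular and that, for every link $(u,v)$ of type $(\lambda,\mu)$,

$$\rho\;\to\;A(u)\;\to\;L(u,v)\;\to\;B(v)\;\to\;\rho'$$

is a path and $L(u,v)$ satisfies $\mathrm{type}_{\lambda\mu}$. The states need not be distinct.

A *double copy from $\rho$ to $\rho''$* is a copy from $\rho$ to some $\rho'$ together with a copy from $\rho'$ to $\rho''$.

The formula creates a double copy of $G_0$, turns a double copy of $G_t$ into one of $G_{t+1}$ for each $t<n$, and finally puts tiles on $G_n$.

**The start.** Let $F$ be the fixed graph formed by a double copy of $G_0$ with pairwise distinct states, with only the edges displayed in Definition 4.4. It has layers $0,\dots,8$, and layer 0 consists of its root $\rho$.

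For a state $v$ of $F$ in layer $j\ge1$, let $\eta_v$ be the required type formula if $v$ is a link state, and let $\eta_v$ be $r$ otherwise. Put

$$\beta_v:=\boxdot^{\,j-1}\Big(\big(\textstyle\bigvee_{u\to v}\mathrm{name}_u\big)\to\langle z\mid\emptyset\rangle(\mathrm{name}_v\wedge\eta_v)\Big),\qquad \mathrm{Base}:=\mathrm{name}_\rho\wedge\bigwedge_v\beta_v .$$

**The product.** Define

$$\mathrm{Out}(\psi):=\langle a\mid x,x',h'\rangle\,\langle c\mid l,l',h'\rangle\Big(\Diamond^{\{l\}}k_1\ \wedge\ \Diamond^{\{l'\}}k_2\ \wedge\ \langle b\mid y,y',h'\rangle\langle g\mid h'\rangle\psi\Big),$$

$$\mathrm{Mult}:=[x][l][y][h][x'][l'][y'][h']\ \mathrm{Out}(\mathrm{Out}(r)).$$

Intuitively, the eight boxes walk through a double copy and pick one link in each half. Each Out then writes the pair of these links. Nothing so far says which labels the new keys carry. This is the task of the probes.

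**The probes.** For $j\in\{1,2\}$ and $\nu\in\Lambda$ let

$$\mathrm{probe}_{j,\nu}:=o\wedge\Diamond(o\wedge\Diamond(o\wedge\Diamond(o\wedge\Diamond(o\wedge\Diamond o))))\ \wedge\bigwedge_{i\in\{4,8,12\}}\Box^i(\neg k_j\vee p_\nu),$$

$$\mathrm{Send}_j:=\bigwedge_{\lambda\cdot\mu\ne\bot}\big(\mathrm{type}_{\lambda\mu}\to\Diamond\,\mathrm{probe}_{j,\lambda\cdot\mu}\big),$$

$$\mathrm{Round}:=\mathrm{Mult}\wedge\boxdot^2\,\mathrm{Send}_1\wedge\boxdot^6\,\mathrm{Send}_2 .$$

**The tiles.** Let

$$\gamma_\theta:=(\mathrm{type}_{\mathsf{eq},\mathsf{eq}}\to\boxdot q_\theta)\wedge\bigwedge_{\lambda,\mu\in\Lambda}\ \bigwedge_{\theta':\,(\theta,\theta')\notin C_{\lambda\mu}}(\mathrm{type}_{\lambda\mu}\to\boxdot\neg q_{\theta'}),$$

$$\mathrm{Tile}:=\boxdot\Big(\bigvee_{\theta\in T}q_\theta\ \wedge\ \bigwedge_{\theta\in T}(\neg q_\theta\vee\boxdot\gamma_\theta)\Big).$$

Finally, put

$$\Phi_n:=\mathrm{Tile},\qquad\Phi_t:=\mathrm{Round}\wedge\boxdot^8\Phi_{t+1}\quad(t<n),\qquad\varphi_{n,C}:=\mathrm{Base}\wedge\Phi_0 .$$

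The formulas Base, Round and Tile have modal depth 8, 19 and 3, respectively. Hence $\varphi_{n,C}$ has depth at most $8(n-1)+19$, and part a) of Proposition 4.3 follows.

### 4.3 From models to solutions

Fix a winning strategy $\sigma$ for $\varphi_{n,C}$ in $K,w_0$. By Lemma 2.4a, whenever a position $\boxdot\psi$ is reachable, so is $\psi$ at every successor satisfying $r$. The same holds for $[z]\psi$ and successors satisfying $o$.

**Lemma 4.5.** *There is a double copy of $G_0$ starting at $w_0$.*

*Proof.* Let $z_\rho=w_0$. For every other state $v$ of $F$, let $z_v$ be the constant that $\sigma$ chooses for the diamond $\langle z\mid\emptyset\rangle$ in $\beta_v$. We show by induction on the layer $j$ of $v$ that $z_v$ satisfies $\mathrm{name}_v$ and is reached from $w_0$ by $j$ steps through regular states.

This is clear for $j=0$. Let $u\to v$ be any edge of $F$. By the induction hypothesis for $u$, the diamond in $\beta_v$ is reachable with current state $z_u$. Therefore $z_v$ is a regular successor of $z_u$ and satisfies $\mathrm{name}_v\wedge\eta_v$. As the edge was arbitrary, the states $z_v$ form a double copy. ∎

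The next lemma is the core of the proof.

**Lemma 4.6.** *Let an occurrence of* Round *be reachable with current state $\rho$. Let $(A,L,B)$ be a copy of $G_t$ from $\rho$ to $\rho'$, and let $(A',L',B')$ be a copy of $G_t$ from $\rho'$ to $\rho''$. Then there is a double copy of $G_{t+1}$ starting at $\rho''$. In its first half, the $A$-state of a vertex $(u,u')$ is determined by the states $A(u)$ and $A'(u')$.*

*Proof.* A *run* is a path of eight states that starts at a successor of $\rho$ and on which $o$ holds throughout. Every run, taken as the values of $x,l,y,h,x',l',y',h'$, gives a reachable position of the outer Out.

Since $\sigma$ is winning, it continues the run by a path of eight regular states, four for each Out. Number the states of the run $1,\dots,8$. Then the keys of the outer Out are at step 11, and those of the inner Out are at step 15.

Fix one of the two occurrences of Out. Let $f_a,f_c,f_b,f_g$ be the choice functions for its variables $a,c,b,g$, and let $f_1,f_2$ be those for its keys.

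**Claim.** *Let $u,v\in V_t$ and $\lambda_{t+1}(u,v)=\nu\ne\bot$. Then $f_1(L(u,v))$ satisfies $k_1\wedge p_\nu$, and $f_2(L'(u,v))$ satisfies $k_2\wedge p_\nu$.*

*Proof of the claim.* By (1), $(u,v)$ is a link of $G_t$ whose type $(\lambda,\mu)$ satisfies $\lambda\cdot\mu=\nu$. The plain formulas $\boxdot^2\mathrm{Send}_1$ and $\boxdot^6\mathrm{Send}_2$ are true in $\rho$.

Hence $L(u,v)$ has a successor $e_0$ satisfying $\mathrm{probe}_{1,\nu}$. There is a path $e_0,\dots,e_5$ on which $o$ holds, so

$$A(u),\ L(u,v),\ e_0,\ e_1,\ e_2,\ e_3,\ e_4,\ e_5$$

is a run. On this run $\sigma$ chooses $f_1(L(u,v))$ as first key, and this state satisfies $k_1$. It is reached from $e_0$ in 8 or 12 steps, depending on the occurrence of Out. The boxes in $\mathrm{probe}_{1,\nu}$ now give $p_\nu$.

Likewise, $L'(u,v)$ has a successor $e'_0$ satisfying $\mathrm{probe}_{2,\nu}$, and $e'_0$ has a successor $e'_1$ satisfying $o$. Consider the run

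$$A(u),\ L(u,v),\ B(v),\ \rho',\ A'(u),\ L'(u,v),\ e'_0,\ e'_1 .$$

Here the second key $f_2(L'(u,v))$ satisfies $k_2$ and is reached from $e'_0$ in 4 or 8 steps. Hence it satisfies $p_\nu$. This proves the claim.

Now let $((u,u'),(v,v'))$ be a link of $G_{t+1}$. Its type is $(\nu,\nu')$ with $\nu=\lambda_{t+1}(u,v)$ and $\nu'=\lambda_{t+1}(u',v')$, and neither is $\bot$. So $(u,v)$ and $(u',v')$ are links of $G_t$, and

$$A(u),\ L(u,v),\ B(v),\ \rho',\ A'(u'),\ L'(u',v'),\ B'(v'),\ \rho''$$

is a run. On it the fixed Out chooses the path of regular states

$$\begin{aligned}
\hat A(u,u')&:=f_a(A(u),A'(u'),\rho''),\\
\hat L((u,u'),(v,v'))&:=f_c(L(u,v),L'(u',v'),\rho''),\\
\hat B(v,v')&:=f_b(B(v),B'(v'),\rho''),\\
\hat\rho&:=f_g(\rho'').
\end{aligned}$$

The state $\hat L((u,u'),(v,v'))$ has the successors $f_1(L(u,v))$ and $f_2(L'(u',v'))$. By the claim it satisfies $\mathrm{type}_{\nu\nu'}$.

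The states $\hat A(u,u')$, $\hat B(v,v')$ and $\hat\rho$ depend only on the displayed arguments, not on the link. Thus each Out yields a copy of $G_{t+1}$. The outer one starts at $\rho''$, and the inner one starts at the state $\hat\rho$ of the outer one. The last assertion of the lemma holds by the definition of $\hat A$. ∎

*Proof of Proposition 4.3b.* We show by induction on $t\le n$ that there is a state $\rho_t$ at which $\Phi_t$ is reachable and at which a double copy of $G_t$ starts.

For $t=0$ this is Lemma 4.5. Let $t<n$, and let $\rho_{t+1}$ be the end of the double copy of $G_t$. By Lemma 4.6 a double copy of $G_{t+1}$ starts at $\rho_{t+1}$. Moreover, $\rho_{t+1}$ is reached from $\rho_t$ by eight steps through regular states, so $\Phi_{t+1}$ is reachable there.

Let $(A,L,B)$ be the first copy of $G_n$. The plain formula Tile is true in $\rho_n$. Order $T$ arbitrarily, and let $\tau(u)$ be the least $\theta$ such that $A(u)$ satisfies $q_\theta$. The link $(u,u)$ shows that $B(u)$ satisfies $q_{\tau(u)}$.

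If a link $(u,v)$ of type $(\lambda,\mu)$ had $(\tau(u),\tau(v))\notin C_{\lambda\mu}$, then $\gamma_{\tau(u)}$ would force $\neg q_{\tau(v)}$ in $B(v)$. This is a contradiction, so $\tau$ is a solution.

Finally, $\tau(u_1,u_2)$ is determined by the state $A(u_1,u_2)$. By the last assertion of Lemma 4.6, the row $\tau(u_1,\cdot)$ is therefore determined by the $A$-state of $u_1$ in the first copy of $G_{n-1}$. Hence there are at most $|W|$ distinct rows. ∎

### 4.4 From solutions to models

*Proof of Proposition 4.3c.* Let $\tau$ be a solution of order $n$. We define a structure whose states are pairwise distinct and of the following kinds.

- **Main states.** These are $\rho_0,\dots,\rho_{n+1}$ and $\rho'_0,\dots,\rho'_n$, together with $A_t^i(u)$, $B_t^i(u)$ and $L_t^i(u,v)$ for $t\le n$, $i\in\{1,2\}$ and *all* $u,v\in V_t$.
- **Keys** $\kappa_{j,\lambda}$ for $j\in\{1,2\}$ and $\lambda\in\Lambda\cup\{\bot\}$.
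- **Probe states** $P_{j,\nu}$ and **loop states** $Q_{j,\nu}$ for $j\in\{1,2\}$ and $\nu\in\Lambda$.

The edges are exactly the following.

1. For all $t\le n$ and $u,v\in V_t$ there are the paths
$$\rho_t\to A^1_t(u)\to L^1_t(u,v)\to B^1_t(v)\to\rho'_t,$$
$$\rho'_t\to A^2_t(u)\to L^2_t(u,v)\to B^2_t(v)\to\rho_{t+1}.$$
2. If $(u,v)\in V_t^2$ has type $(\lambda,\mu)$, possibly containing $\bot$, then $L^i_t(u,v)$ has edges to $\kappa_{1,\lambda}$ and $\kappa_{2,\mu}$.
3. If $\nu=\lambda_{t+1}(u,v)\ne\bot$, then $L^i_t(u,v)$ has an edge to $P_{i,\nu}$.
4. $P_{j,\nu}$ has an edge to $Q_{j,\nu}$. The state $Q_{j,\nu}$ has edges to itself, to $\kappa_{j,\nu}$, and to $\kappa_{3-j,\lambda}$ for all $\lambda\in\Lambda\cup\{\bot\}$.

The propositions are true exactly as follows.

- $o$ holds in all states except the keys, and $r$ holds in the main states and the loop states.
- $k_j$ holds in the keys $\kappa_{j,\lambda}$. For $\lambda\in\Lambda$, $p_\lambda$ holds in $\kappa_{1,\lambda}$ and $\kappa_{2,\lambda}$.
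- $q_{\tau(u)}$ holds in $A^1_n(u)$ and $B^1_n(u)$.
- The double copy of $G_0$ from $\rho_0$ to $\rho_1$ is identified with $F$, and each of its states carries its own name.

We describe a winning strategy at $\rho_0$. In a disjunction $\alpha\vee\chi$ with $\alpha$ plain, it selects $\alpha$ iff $\alpha$ is true. By Lemma 2.4b it suffices to check plain subformulas in the usual semantics.

Probe states and keys do not satisfy $r$. Starting from a main state, the operator $\boxdot$ therefore leads only to main states. In particular, $\Phi_t$ is reached only at $\rho_t$.

**Base.** In $\beta_v$ choose the state $v$. The diamond is reached only at predecessors of $v$ in $F$, and $v$ is regular and satisfies $\mathrm{name}_v\wedge\eta_v$.

**Tile.** For $\lambda,\mu\in\Lambda$, the state $L_n^1(u,v)$ satisfies $\mathrm{type}_{\lambda\mu}$ iff $(u,v)$ is a link of this type. Its only successor satisfying $r$ is $B^1_n(v)$. Hence Tile is true in $\rho_n$, because $\tau$ is a solution.

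**Send.** The formula $\mathrm{Send}_j$ in $\Phi_t$ is reached only at the states $L^j_t(u,v)$. If such a state satisfies $\mathrm{type}_{\lambda\mu}$ with $\lambda\cdot\mu=\nu\ne\bot$, then by (1) it has the successor $P_{j,\nu}$. The loop at $Q_{j,\nu}$ provides the required path of $o$-states. The only state satisfying $k_j$ that can be reached from $P_{j,\nu}$ is $\kappa_{j,\nu}$. So $P_{j,\nu}$ satisfies $\mathrm{probe}_{j,\nu}$.

**Mult.** Consider Mult in $\Phi_t$, where $t<n$. If a box moves to a key, the guard $\neg o$ is true. Otherwise $x=A^1_t(u)$ and $l=L^1_t(u,v)$ for some $u,v$, and one of three cases occurs.

- (i) All eight values are main states. Then $y=B_t^1(v)$, $x'=A^2_t(u')$, $l'=L^2_t(u',v')$, $y'=B^2_t(v')$ and $h'=\rho_{t+1}$ for some $u',v'$.
- (ii) We have $y=P_{1,\nu}$ with $\nu=\lambda_{t+1}(u,v)$. All later values, including $l'$ and $h'$, equal $Q_{1,\nu}$.
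- (iii) We have $l'=L^2_t(u',v')$, $y'=P_{2,\nu}$ and $h'=Q_{2,\nu}$ with $\nu=\lambda_{t+1}(u',v')$.

If $h'$ is a loop state, choose $h'$ itself for all of $a,c,b,g$. Otherwise we are in case (i). Let $i=1$ for the outer Out and $i=2$ for the inner Out, and choose

$$a=A^i_{t+1}(u,u'),\qquad c=L^i_{t+1}((u,u'),(v,v')),\qquad b=B^i_{t+1}(v,v').$$

For $g$ choose $\rho'_{t+1}$ if $i=1$ and $\rho_{t+2}$ if $i=2$.

As first key choose $\kappa_{1,\lambda_{t+1}(u,v)}$. As second key choose $\kappa_{2,\lambda_{t+1}(u',v')}$ if $l'=L^2_t(u',v')$, and $\kappa_{2,\bot}$ if $l'$ is a loop state.

Each choice uses only the permitted variables. In case (i) the values of $a,c,b,g$ follow edges of kind 1, and the two keys are those attached to $c$ by edges of kind 2. In cases (ii) and (iii) the play stays in a loop state, which is regular, and both chosen keys are successors of it by edges of kind 4.

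Thus no reachable position is lost. ∎

## 5 The complexity of satisfiability

We can now prove the main theorem.

**Theorem 5.1.**

*a) IFML-SAT is 2NEXP-complete. It remains so if every slashed diamond depends on at most three variables, all bound by boxes.*

*b) For formulas $\varphi$ of modal depth at most $\log_2|\varphi|$, it is NEXP-complete.*

*c) For formulas of modal depth at most $d$, where $d\ge0$ is fixed, it is NP-complete.*

*Proof.* All upper bounds follow from Proposition 3.1.

For a), let $L\in\mathrm{2NEXP}$ and apply Theorem 2.5. Given a nonempty $x$, choose $n\ge1$ polynomial in $|x|$ such that $N_n$ exceeds both $|x|$ and the bound in that theorem. Let $C$ be the constraint system from Lemma 4.2. By Proposition 4.3, $x\in L$ iff $\varphi_{n,C}$ is satisfiable.

For b), let $L\in\mathrm{NEXP}$. Now $n=O(\log|x|)$ suffices, so $2^{8n+11}$ is polynomial in $|x|$. Add conjuncts $r\vee\neg r$ to $\varphi_{n,C}$ until it has at least this length.

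The lower bound in c) is the NP-hardness of propositional satisfiability [Coo71]. ∎

The bound on the size of models in Proposition 3.1 is optimal in the following sense.

**Theorem 5.2.** *For every $n\ge1$ there is a satisfiable formula of length polynomial in $n$ and modal depth at most $8n+11$ all of whose models have at least $2^{2^n}$ states.*

*Proof.* Let $T=\{0,1\}$. Let $C_{\mathsf{inc},\mathsf{inc}}$ be equality and put

$$C_{\mathsf{rst},\mathsf{rst}}=T\times\{1\},\qquad C_{\mathsf{rst},\mathsf{inc}}=C_{\mathsf{inc},\mathsf{rst}}=T\times\{0\}.$$

All other relations are $T^2$. These constraints say that $\tau(0,0)=1$, that $\tau(0,j)=\tau(j,0)=0$ for $j\ge1$, and that $\tau(i+1,j+1)=\tau(i,j)$. So the only solution of order $n$ is the identity matrix, which has $N_n$ distinct rows. Proposition 4.3 gives the result. ∎

Satisfiability is in NEXP for modal dependence logic [Sev09] and for two-variable dependence logic [KKLV11, Loh12]. Since $\mathrm{NEXP}\ne\mathrm{2NEXP}$ by the nondeterministic time hierarchy theorem [SFM78], we obtain an unconditional separation.

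**Corollary 5.3.** *There is no polynomial-time translation from IFML into modal dependence logic or two-variable dependence logic that preserves both satisfiability and unsatisfiability.*

## 6 Conclusion

We have shown that Sevenster's upper bound for IFML is tight, both for time and for the size of models. Table 1 places our results among the known ones.

| Logic | Satisfiability | Reference |
|---|---|---|
| basic modal logic | PSPACE-complete | [Lad77] |
| modal dependence logic | NEXP-complete | [Sev09] |
| IFML, constant depth | NP-complete | Theorem 5.1c |
| IFML, logarithmic depth | NEXP-complete | Theorem 5.1b |
| IFML | 2NEXP-complete | Theorem 5.1a, [Sev10] |
| IFML with identity | undecidable | [Sev10] |

*Table 1: Complexity of satisfiability for modal logics of dependence and independence.*

Intuitively, the additional exponential arises because a slashed diamond makes a *state* a function of earlier states. These states can in turn serve as arguments of later functions, so their number is squared again and again. A modal dependence atom only makes one truth value a function of others.

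Our reduction needs dependency sets of size three, and we do not know the complexity for sizes one and two. It also uses disjunctions as guards, so the fragment without disjunction remains open. Finally, since IFML has no classical negation, our results do not determine the complexity of its validity problem.

## Bibliography

[BF02] J. Bradfield and S. Fröschle, *Independence-friendly modal logic and true concurrency*, Nordic Journal of Computing 9 (2002), 102–117.

[BGG97] E. Börger, E. Grädel, and Y. Gurevich, *The classical decision problem*, Springer, 1997.

[CGP12] A. Calì, G. Gottlob, and A. Pieris, *Towards more expressive ontology languages: The query answering problem*, Artificial Intelligence 193 (2012), 87–128.

[Coo71] S. A. Cook, *The complexity of theorem-proving procedures*, Proceedings STOC, 1971, 151–158.

[HS89] J. Hintikka and G. Sandu, *Informational independence as a semantical phenomenon*, Logic, Methodology and Philosophy of Science VIII, Elsevier, 1989, 571–589.

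[HT05] T. Hyttinen and T. Tulenheimo, *Decidability of IF modal logic of perfect recall*, Advances in Modal Logic 5, 2005.

[KKLV11] J. Kontinen, A. Kuusisto, P. Lohmann, and J. Virtema, *Complexity of two-variable dependence logic and IF-logic*, Proceedings LICS, 2011, 289–298.

[Lad77] R. E. Ladner, *The computational complexity of provability in systems of modal propositional logic*, SIAM Journal on Computing 6 (1977), 467–480.

[Loh12] P. Lohmann, *Computational aspects of dependence logic*, Ph.D. thesis, Leibniz Universität Hannover, 2012, arXiv:1206.4564.

[Sev09] M. Sevenster, *Model-theoretic and computational properties of modal dependence logic*, Journal of Logic and Computation 19 (2009), 1157–1173.

[Sev10] M. Sevenster, *Decidability of independence-friendly modal logic*, Review of Symbolic Logic 3 (2010), 415–441.

[SFM78] J. I. Seiferas, M. J. Fischer, and A. R. Meyer, *Separating nondeterministic time complexity classes*, Journal of the ACM 25 (1978), 146–167.

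[TS07] T. Tulenheimo and M. Sevenster, *Approaches to independence friendly modal logic*, Interactive Logic, Texts in Logic and Games 1, Amsterdam University Press, 2007.

[Tul03] T. Tulenheimo, *On IF modal logic and its expressive power*, Advances in Modal Logic 4, 2003.

[Tul12] T. Tulenheimo, *Insights into modal slash logic and modal decidability*, Reports in Information Sciences 6, University of Tampere, 2012.

[Vää08] J. Väänänen, *Modal dependence logic*, New Perspectives on Games and Interaction, Amsterdam University Press, 2008, 237–254.
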